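\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\DeclareMathOperator{\dH}{d}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\newcommand{\y}{\mathbf{y}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof for block-diagonal covariance selection]{A short proof of the oracle inequality for block-diagonal covariance selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large Gaussian graphical model is easier to estimate once its variables have been split into independent blocks. Devijver and Gallopin choose the blocks by penalized likelihood, among partitions built from the data, and justify this choice by a non-asymptotic oracle type inequality. Their proof relies on bracketing entropy and on an extension of Massart's model selection theorem. We give a short proof which needs no empirical process theory. A change of measure reduces the problem to Gaussian observations, for which a volume argument and explicit integrals suffice. The result is also stronger: the constants are explicit, the likelihood ratio assumption on the true density is removed, and the remainder $(1\vee\tau)\,p\log(p)/n$ is replaced by $2p/(3n)$.
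\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Gaussian graphical model, conditional dependencies are read from the inverse of the covariance matrix. With few observations and many variables, it is useful to look first for independent groups of variables and to estimate a graph inside each group. The graphical lasso \cite{FHT} does this implicitly: \cite{WFS} and \cite{MH} have shown that its connected components are obtained by thresholding the sample covariance matrix. Devijver and Gallopin \cite{DG} have proposed to choose among these partitions by penalized likelihood. Their main result, Theorem 3.1 of \cite{DG}, bounds the Hellinger risk of the selected density by the best trade-off between bias and penalty in this random collection.

The proof in \cite{DG} starts from Theorem 7.11 of \cite{Mas}, which rests on chaining and concentration for empirical processes. This theorem is extended to random collections of models, as in \cite{MMR} and \cite{Dev}, through Bernstein's inequality and an assumption on likelihood ratios. It is then applied after bounding bracketing entropies in the manner of \cite{GW} and \cite{MM}. The extension to mixtures of experts in \cite{NCNF} follows the same route, and we know of no simpler published proof.

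A more elementary approach to penalized likelihood goes back to \cite{BC}, and combines the Hellinger affinity with a weighted sum over the candidates. It has been developed by \cite{Zha}, and applied by \cite{CB} to Gaussian graphical models with an $\ell_1$ penalty. \cite{GM} have expressed it through the Shtarkov integral \cite{Sht} of a tilted family of densities; the geometric midpoints used below are an instance of their construction. Independently, \cite{Bar} and \cite{BBS} have observed that a deviation bound valid when the model is true yields a risk bound for any density, at the price of a Kullback-Leibler term.

In this paper, we combine these two ideas. Two points specific to \cite{DG} have to be settled: the competing partition is itself random, and the penalty does not pay for the variances of isolated variables. Both become explicit Gaussian computations if we first replace the true density by the best Gaussian approximation in the \emph{whole} collection. Apart from textbook inequalities, the only result we quote is Binet's formula for the digamma function.

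Section~\ref{sec:method} recalls the models and the estimator. Section~\ref{sec:results} states our inequality and, as a corollary, the theorem of \cite{DG}. Section~\ref{sec:discussion} discusses the scope of the argument. The complete proofs form the Appendix.

\section{Selecting a block-diagonal covariance structure}
\label{sec:method}

Let $\y_1,\ldots,\y_n$ be independent observations in $\mathbb{R}^p$, $p\geq2$, with an arbitrary common density $f^\star$. We write $\phi_p(0,\Sigma)$ for the centered Gaussian density with covariance matrix $\Sigma$, and we call $\Sigma^{-1}$ its precision matrix.

Let $\mathcal{B}$ be the set of partitions of $\{1,\ldots,p\}$. If $\B\in\mathcal{B}$ has blocks of sizes $p_1,\ldots,p_K$, then $D_\B=\sum_k p_k(p_k-1)/2$ counts the pairs of variables that share a block. Fix $0<\lambda_m\leq\lambda_M$. Let $S_\B$ be the set of symmetric matrices which vanish outside the blocks of $\B$ and have all their eigenvalues in $[\lambda_m,\lambda_M]$, and let
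\[
F_\B=\{\phi_p(0,\Sigma):\Sigma\in S_\B\}.
\]
Everything below remains true, with the same proof, if each $S_\B$ is replaced by a nonempty closed subset. In particular, the variances may either be free, as in the definition of the models in \cite{DG}, or be fixed to $1$.

Let $\mathcal{B}_\Lambda$ be a nonempty subset of $\mathcal{B}$ which depends on the sample in any measurable way. In \cite{DG}, it consists of the partitions into connected components of the thresholded sample covariance matrix, as the threshold varies. Given $\pen:\mathcal{B}\to[0,\infty)$, define
\begin{equation}
\label{eq:estimator}
\begin{gathered}
\ell(f)=-\frac1n\sum_{i=1}^n\log f(\y_i),\qquad
\hat f_\B\in\underset{f\in F_\B}{\operatorname{argmin}}\ \ell(f),\\
\hat{\B}\in\underset{\B\in\mathcal{B}_\Lambda}{\operatorname{argmin}}\ \bigl\{\ell(\hat f_\B)+\pen(\B)\bigr\}.
\end{gathered}
\end{equation}
These minimizers exist because $S_\B$ is compact and $\mathcal{B}$ is finite. Ties are broken by any measurable rule.

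\section{Theoretical results}
\label{sec:results}

We use the squared Hellinger distance $\dH_H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$ and the Kullback-Leibler divergence $\KL(f,g)=\int f\log(f/g)$. The estimator is compared with the random quantity
\[
R=\min_{\B\in\mathcal{B}_\Lambda}\Bigl(\inf_{f\in F_\B}\KL(f^\star,f)+\pen(\B)\Bigr).
\]

\begin{theorem}
\label{thm:main}
Assume that, for every $\B\in\mathcal{B}$,
\begin{equation}
\label{eq:pen}
\pen(\B)\geq120\,\frac{D_\B}{n}\log\Bigl(np\,\frac{\lambda_M}{\lambda_m}\Bigr).
\end{equation}
Then, for every density $f^\star$, the estimator \eqref{eq:estimator} satisfies
\[
\E\,\dH_H^2(f^\star,\hat f_{\hat{\B}})\leq450\,\E R+\frac{2p}{3n}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We pick a deterministic Gaussian density $g$ which has the best trade-off over all of $\mathcal{B}$. We bound $\dH_H^2(g,\hat f_{\hat{\B}})$, for every sample, by a multiple of $R$ plus two statistics which do not involve $\mathcal{B}_\Lambda$. We compute exponential moments of these statistics as if the sample came from $g$. Going back to $f^\star$ costs a multiple of $\KL(f^\star,g)$, which is at most $R$.

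The penalty of \cite{DG} dominates \eqref{eq:pen}, which gives their theorem.

\begin{corollary}[Theorem 3.1 of \cite{DG}]
\label{cor:DG}
Let $c=\sqrt\pi+\sqrt{\log(3\sqrt3\,\lambda_M/\lambda_m)}$, $\kappa=240$ and $C_{\mathrm{oracle}}=450$. Assume that, for every $\B\in\mathcal{B}$,
\[
\pen(\B)\geq\kappa\frac{D_\B}{n}\left[2c^2+\log\left(\frac{p^4}{D_\B(\frac{D_\B}{n}c^2\wedge1)}\right)\right],
\]
the right-hand side being $0$ when $D_\B=0$. Then, for every density $f^\star$ and every $\tau>0$,
\[
\E\,\dH_H^2(f^\star,\hat f_{\hat{\B}})\leq C_{\mathrm{oracle}}\,\E R+\frac{1\vee\tau}{n}\,p\log p.
\]
\end{corollary}

In \cite{DG}, the parameter $\tau$ comes from an additional assumption: each $F_\B$ must contain a density $f_\B\geq e^{-\tau}f^\star$ whose divergence from $f^\star$ is at most twice the infimum. This forces $f^\star$ to have Gaussian or lighter tails. If $f^\star=\phi_p(0,\Sigma)$, it forces the covariance matrix of every $f_\B$ to dominate $\Sigma$. We do not need this assumption.

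The condition $p\geq2$ is implicit in \cite{DG}. For $p=1$ there is no structure to select, and the right-hand side of the corollary can vanish while a free variance remains to be estimated.

\section{Discussion}
\label{sec:discussion}

A single discretization is enough here because the penalty of \cite{DG} already contains a factor $\log n$. This factor pays for every variable that belongs to a nontrivial block. The isolated variables are not discretized at all, and this is why the remainder contains neither $\log n$ nor the eigenvalue bounds.

The proof sees a partition only through its set of $D_\B$ pairs. It therefore applies unchanged to Gaussian models indexed by arbitrary graphs, with the precision matrix supported on the graph and $D_\B$ replaced by the number of edges.

The constants are not optimized. Like the original theorem, ours does not cover the simplified penalty calibrated by the slope heuristic that \cite{DG} use in practice. Their minimax lower bound is a separate statement, which we neither use nor reprove.

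\section{Appendix: Proofs}

If $n=1$, Theorem~\ref{thm:main} follows from $\dH_H^2\leq1<2p/3$. We assume $n\geq2$ in Sections~\ref{sec:gauss} and~\ref{sec:proof}. Throughout, we set
\[
r=\lambda_M/\lambda_m,\qquad L=\log(npr),\qquad\rho(f,g)=\int\sqrt{fg}=1-\dH_H^2(f,g).
\]
We will use $\dH_H^2\leq-\log\rho\leq\frac12\KL$, where the second inequality is Jensen's.

\subsection{Discretization and Gaussian integrals}
\label{sec:gauss}

The first lemma handles the variables that belong to nontrivial blocks.

\begin{lemma}
\label{lem:net}
Let $\mathcal{H}$ be a family of centered Gaussian densities on $\mathbb{R}^q$. Assume that their precision matrices have eigenvalues in $[1/\lambda_M,1/\lambda_m]$ and lie in a linear space of dimension $d\geq q$. Then
\[
\int\sup_{h\in\mathcal{H}}\prod_{i=1}^nh(x_i)\,dx_1\cdots dx_n\leq(14nr)^d.
\]
\end{lemma}

\begin{proof}
Write $\varphi_\Theta=\phi_q(0,\Theta^{-1})$ and $\delta=1/(2n)$. Among the precision matrices of $\mathcal{H}$, choose a maximal set $\mathcal{N}$ whose points are more than $\delta/\lambda_M$ apart in operator norm. The balls of radius $\delta/(2\lambda_M)$ around these points are disjoint and lie in the ball of radius $1/\lambda_m+\delta/(2\lambda_M)$ around $0$. Comparing volumes gives $|\mathcal{N}|\leq(1+4nr)^d\leq(5nr)^d$.

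If $\varphi_\Theta\in\mathcal{H}$, some $\Theta'\in\mathcal{N}$ is within $\delta/\lambda_M$ of $\Theta$. Hence $(1-\delta)\Theta'\preceq\Theta\preceq(1+\delta)\Theta'$ as quadratic forms. Using the upper bound in the determinant and the lower bound in the exponent, we get
\[
\varphi_\Theta\leq\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^{q/2}\varphi_{(1-\delta)\Theta'}\leq e^{q/n}\varphi_{(1-\delta)\Theta'}.
\]
The supremum is thus at most $e^q$ times a sum of $|\mathcal{N}|$ probability densities, and $e^q(5nr)^d\leq(14nr)^d$.
\end{proof}

The second lemma handles an isolated variable.

\begin{lemma}
\label{lem:single}
Let $x_1,\ldots,x_n$ be independent with density $\phi_1(0,\sigma^2)$, and let
\[
T=\sup_{v>0}\prod_{i=1}^n\frac{\phi_1(0,v)(x_i)}{\phi_1(0,\sigma^2)(x_i)}.
\]
Then $\log\E\,T^{1/10}\leq0.062$.
\end{lemma}

\begin{proof}
Let $m=n/2\geq1$. The variable $X=\sum_ix_i^2/(n\sigma^2)$ has density $m^mx^{m-1}e^{-mx}/\Gamma(m)$, and $T=X^{-m}e^{m(X-1)}$. Integrating,
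\[
\E\,T^{1/10}=\frac{G(0.9m)}{G(m)},\qquad\text{where }G(x)=\Gamma(x)e^xx^{-x}.
\]
Binet's formula \cite[6.3.21]{AS} states that, for $x>0$,
\[
\log x-\frac{\Gamma'(x)}{\Gamma(x)}=\frac1{2x}+2\int_0^\infty\frac{t\,dt}{(t^2+x^2)(e^{2\pi t}-1)}.
\]
The left-hand side is $-(\log G)'(x)$. The right-hand side is at most $\frac1{2x}+\frac1{12x^2}$, since $\int_0^\infty t(e^{2\pi t}-1)^{-1}dt=1/24$. Integration over $[0.9m,m]$ gives $\log\E\,T^{1/10}\leq\frac12\log\frac{10}9+\frac1{108m}\leq0.062$.
\end{proof}

The third lemma replaces the likelihood ratio assumption of \cite{DG}.

\begin{lemma}
\label{lem:chi}
If $f$ and $g$ are centered Gaussian densities and $\dH_H^2(f,g)\leq1/200$, then $\log\int g^2/f\leq50\,\dH_H^2(f,g)$.
\end{lemma}

\begin{proof}
After a linear change of variables, $g$ is standard and $f$ has precision matrix $\operatorname{diag}(\mu_1,\ldots,\mu_p)$. With $u_k=(\mu_k-1)/(\mu_k+1)$, direct integration gives $\rho(f,g)^4=\prod_k(1-u_k^2)$. Since $t\leq-\log(1-t)$ on $[0,1)$ and $-\log(1-t)\leq2t$ on $[0,1/2]$,
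\[
\sum_ku_k^2\leq-4\log\rho(f,g)\leq8\,\dH_H^2(f,g)\leq\frac1{25}.
\]
Hence $|\mu_k-1|=2|u_k|/(1-u_k)\leq\frac52|u_k|\leq\frac12$. Integrating again,
\[
\log\int\frac{g^2}f=-\frac12\sum_k\log\bigl(1-(\mu_k-1)^2\bigr)\leq\frac{25}4\sum_ku_k^2\leq50\,\dH_H^2(f,g).\qedhere
\]
\end{proof}

\subsection{Oracle inequality: proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\bar f_\B$ minimize $\KL(f^\star,\cdot)$ over $F_\B$; it exists by compactness and lower semicontinuity. Let $\B_0$ minimize $\KL(f^\star,\bar f_\B)+\pen(\B)$ over the whole of $\mathcal{B}$, and set
\[
g=\bar f_{\B_0},\qquad R_0=\KL(f^\star,g)+\pen(\B_0).
\]
These objects are deterministic, and $R_0\leq R$ for every sample. We may assume that $R_0<\infty$. We write $\hat f=\hat f_{\hat{\B}}$, and $\E_g$ for the expectation when the sample is drawn from $g$.

\subsubsection{A bound valid for every sample}

For a centered Gaussian density $f$, the midpoint $h_f=\sqrt{fg}/\rho(f,g)$ is the centered Gaussian density whose precision matrix is the average of those of $f$ and $g$. Taking logarithms in its definition,
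\begin{equation}
\label{eq:midpoint}
\dH_H^2(g,f)\leq-\log\rho(f,g)=\bigl[\ell(g)-\ell(h_f)\bigr]+\tfrac12\bigl[\ell(f)-\ell(g)\bigr].
\end{equation}
We introduce one statistic for each bracket. Let $\mathcal{B}'$ be the deterministic set of partitions such that $\dH_H^2(g,\bar f_\B)\leq1/200$, and define
\begin{align*}
U&=\max_{\B\in\mathcal{B}}\bigl\{W_\B-\tfrac12\pen(\B)\bigr\},\qquad\text{where }W_\B=\sup_{f\in F_\B}\bigl[\ell(g)-\ell(h_f)\bigr],\\
V&=\max_{\B\in\mathcal{B}'}\bigl\{\ell(\bar f_\B)-\ell(g)-50\,\dH_H^2(g,\bar f_\B)-\pen(\B)\bigr\}.
\end{align*}
Taking $\B=\B_0$ and $f=g$ shows that $U\geq-R_0/2$ and $V\geq-R_0$. We claim that
\begin{equation}
\label{eq:pointwise}
\dH_H^2(g,\hat f)\leq U+\tfrac12V+401R.
\end{equation}

If $R>1/400$, the right-hand side is at least $400R>1$, and \eqref{eq:pointwise} holds. Otherwise, let $\B\in\mathcal{B}_\Lambda$ attain the minimum defining $R$. By the triangle inequality,
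\[
\dH_H^2(g,\bar f_\B)\leq2\,\dH_H^2(f^\star,g)+2\,\dH_H^2(f^\star,\bar f_\B)\leq\KL(f^\star,g)+\KL(f^\star,\bar f_\B)\leq2R,
\]
so $\B\in\mathcal{B}'$. We use in turn \eqref{eq:midpoint}, the definition \eqref{eq:estimator} of the estimator, and the definition of $V$:
\begin{align*}
\dH_H^2(g,\hat f)&\leq U+\tfrac12\bigl[\ell(\hat f)+\pen(\hat{\B})-\ell(g)\bigr]\\
&\leq U+\tfrac12\bigl[\ell(\bar f_\B)+\pen(\B)-\ell(g)\bigr]\\
&\leq U+\tfrac12V+25\,\dH_H^2(g,\bar f_\B)+\pen(\B)\leq U+\tfrac12V+51R.
\end{align*}
This proves \eqref{eq:pointwise}.

\subsubsection{Exponential moments under $g$}

A partition is determined by its $D_\B$ pairs, and $e^L\geq2p\geq4$. Therefore
\begin{equation}
\label{eq:weights}
\log\sum_{\B\in\mathcal{B}}e^{-5LD_\B}\leq\binom p2\log(1+e^{-5L})\leq\frac{p^2}{2(2p)^5}\leq\frac1{512}.
\end{equation}
Since $\E_g\,e^{n[\ell(f)-\ell(g)]}=(\int g^2/f)^n$, Lemma~\ref{lem:chi}, \eqref{eq:pen} and \eqref{eq:weights} give
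\begin{equation}
\label{eq:V}
\log\E_g\,e^{nV}\leq\log\sum_{\B\in\mathcal{B}'}e^{-n\pen(\B)}\leq\frac1{512}.
\end{equation}

We turn to $U$. Fix $\B\in\mathcal{B}$ and put $D=D_\B+D_{\B_0}$. Let $J$ be the set of variables that belong to a block of size at least $2$ in $\B$ or in $\B_0$, so that $|J|\leq2D$. The density $g$ and all the densities $h_f$, $f\in F_\B$, are products of their marginal on $J$ and of their one-dimensional marginals outside $J$. Maximizing each factor separately,
\[
e^{nW_\B}\leq T_J\prod_{j\notin J}T_j,\qquad T_J=\sup_{f\in F_\B}\prod_{i=1}^n\frac{(h_f)_J(\y_{i,J})}{g_J(\y_{i,J})},
\]
where $T_j$ is the statistic of Lemma~\ref{lem:single} for variable $j$, and $T_J=1$ if $J$ is empty. Under $g$, these factors are independent.

The precision matrices of the $(h_f)_J$ have eigenvalues in $[1/\lambda_M,1/\lambda_m]$. They vanish outside the diagonal and the pairs of $\B$ and $\B_0$, so they lie in a space of dimension $d$ with $|J|\leq d\leq|J|+D\leq3D$. As $14nr\leq(npr)^3$, Lemma~\ref{lem:net} gives $\E_gT_J\leq e^{9LD}$. Jensen's inequality for $T_J$ and Lemma~\ref{lem:single} for the $T_j$ then yield
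\[
\log\E_g\,e^{nW_\B/10}\leq0.9L(D_\B+D_{\B_0})+0.062p.
\]
By \eqref{eq:pen}, $n\pen(\B)/20\geq6LD_\B$. Bounding the maximum by a sum and using \eqref{eq:weights}, we obtain
\begin{equation}
\label{eq:U}
\log\E_g\,e^{nU/10}\leq0.9LD_{\B_0}+0.062p+\frac1{512}.
\end{equation}

\subsubsection{Change of measure and conclusion}

Let $Z$ be a function of the sample which is bounded from below. Jensen's inequality, applied to the logarithm of $e^Z\prod_ig(\y_i)/f^\star(\y_i)$, gives the classical entropy inequality
\[
\E Z\leq n\KL(f^\star,g)+\log\E_g\,e^Z.
\]
We apply it to $Z=nU/10$ and to $Z=nV$. From \eqref{eq:U}, \eqref{eq:V} and $9LD_{\B_0}/n\leq\pen(\B_0)$, we get
\[
\E U\leq10R_0+\frac{0.62p}{n}+\frac{10}{512n},\qquad\E V\leq R_0+\frac1{512n}.
\]
Since $R_0\leq\E R$ and $10.5/512\leq0.011p$, taking expectations in \eqref{eq:pointwise} gives
\[
\E\,\dH_H^2(g,\hat f)\leq412\,\E R+0.631\,\frac pn.
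\]
Finally, $\dH_H^2(f^\star,g)\leq R_0/2$, and $(a+b)^2\leq21a^2+\frac{21}{20}b^2$ for all real $a$ and $b$. Thus
\[
\E\,\dH_H^2(f^\star,\hat f)\leq\frac{21}2R_0+\frac{21}{20}\Bigl(412\,\E R+0.631\,\frac pn\Bigr)\leq450\,\E R+\frac{2p}{3n}.
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Comparison of the penalties: proof of Corollary~\ref{cor:DG}}

Suppose that $D_\B\geq1$, and let $A$ be the quantity in square brackets in the corollary. We have $D_\B\leq p^2$, $c^2\geq\log r$ and $c^2\geq\log c^2$. Bounding the minimum in $A$ by each of its two arguments gives
\[
A\geq2c^2+\log\frac{p^4}{D_\B}\geq\log(pr)
\qquad\text{and}\qquad
A\geq2c^2+\log\frac{np^4}{c^2D_\B^2}\geq\log n.
\]
Hence $240A\geq120L$, and \eqref{eq:pen} holds. It holds trivially when $D_\B=0$. Theorem~\ref{thm:main} therefore applies, and $2/3<\log2\leq(1\vee\tau)\log p$.\qed

\begin{thebibliography}{NCNF21}

\bibitem[AS64]{AS}
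M.~Abramowitz and I.~A. Stegun.
\newblock {\em Handbook of Mathematical Functions}.
\newblock National Bureau of Standards, 1964.

\bibitem[Bar91]{Bar}
A.~R. Barron.
\newblock Complexity regularization with application to artificial neural networks.
\newblock In {\em Nonparametric Functional Estimation and Related Topics}, pages 561--576. Kluwer, 1991.

\bibitem[BBS17]{BBS}
Y.~Baraud, L.~Birg\'e, and M.~Sart.
\newblock A new method for estimation and model selection: $\rho$-estimation.
\newblock {\em Inventiones Mathematicae}, 207:425--517, 2017.

\bibitem[BC91]{BC}
A.~R. Barron and T.~M. Cover.
\newblock Minimum complexity density estimation.
\newblock {\em IEEE Transactions on Information Theory}, 37(4):1034--1054, 1991.

\bibitem[CB14]{CB}
S.~Chatterjee and A.~R. Barron.
\newblock Information theoretic validity of penalized likelihood.
\newblock In {\em IEEE International Symposium on Information Theory}, 2014. arXiv:1401.6714.

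\bibitem[Dev15]{Dev}
E.~Devijver.
\newblock Finite mixture regression: a sparse variable selection by model selection for clustering.
\newblock {\em Electronic Journal of Statistics}, 9, 2015. arXiv:1409.1331.

\bibitem[DG18]{DG}
E.~Devijver and M.~Gallopin.
\newblock Block-diagonal covariance selection for high-dimensional Gaussian graphical models.
\newblock {\em Journal of the American Statistical Association}, 113:306--314, 2018. Statements are cited from arXiv:1511.04033.

\bibitem[FHT08]{FHT}
J.~Friedman, T.~Hastie, and R.~Tibshirani.
\newblock Sparse inverse covariance estimation with the graphical lasso.
\newblock {\em Biostatistics}, 9(3):432--441, 2008.

\bibitem[GM19]{GM}
P.~D. Gr\"unwald and N.~A. Mehta.
\newblock A tight excess risk bound via a unified PAC-Bayesian--Rademacher--Shtarkov--MDL complexity.
\newblock In {\em Algorithmic Learning Theory}, 2019. arXiv:1710.07732.

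\bibitem[GW00]{GW}
C.~Genovese and L.~Wasserman.
\newblock Rates of convergence for the Gaussian mixture sieve.
\newblock {\em The Annals of Statistics}, 28(4):1105--1127, 2000.

\bibitem[Mas07]{Mas}
P.~Massart.
\newblock {\em Concentration Inequalities and Model Selection}.
\newblock Lecture Notes in Mathematics 1896. Springer, 2007.

\bibitem[MH12]{MH}
R.~Mazumder and T.~Hastie.
\newblock Exact covariance thresholding into connected components for large-scale graphical lasso.
\newblock {\em Journal of Machine Learning Research}, 13:781--794, 2012.

\bibitem[MM11]{MM}
C.~Maugis and B.~Michel.
\newblock A non asymptotic penalized criterion for Gaussian mixture model selection.
\newblock {\em ESAIM: Probability and Statistics}, 15:41--68, 2011.

\bibitem[MMR12]{MMR}
C.~Meynet and C.~Maugis-Rabusseau.
\newblock A sparse variable selection procedure in model-based clustering.
\newblock Research report hal-00734316, 2012.

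\bibitem[NCNF21]{NCNF}
T.~Nguyen, F.~Chamroukhi, H.~D. Nguyen, and F.~Forbes.
\newblock Non-asymptotic model selection in block-diagonal mixture of polynomial experts models.
\newblock arXiv:2104.08959, 2021.

\bibitem[Sht87]{Sht}
Yu.~M. Shtarkov.
\newblock Universal sequential coding of single messages.
\newblock {\em Problems of Information Transmission}, 23(3), 1987.

\bibitem[WFS11]{WFS}
D.~M. Witten, J.~H. Friedman, and N.~Simon.
\newblock New insights and faster computations for the graphical lasso.
\newblock {\em Journal of Computational and Graphical Statistics}, 20(4):892--900, 2011.

\bibitem[Zha06]{Zha}
T.~Zhang.
\newblock From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation.
\newblock {\em The Annals of Statistics}, 34(5):2180--2210, 2006.

\end{thebibliography}

\end{document}
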